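\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.0in]{geometry}
\usepackage{cite}
\allowdisplaybreaks
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the Separability of Parallel $K$-User Interference Networks in the TIN Regime: The Entire Capacity Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $K$-user interference network with $M$ parallel subchannels, each of which satisfies the condition of Geng et al. for the optimality of treating interference as noise (TIN). Sun and Jafar showed that such a network is separable with respect to its \emph{sum} generalized degrees of freedom (GDoF), provided that an invertibility condition holds. We prove separability for the \emph{entire region}, with \emph{no invertibility condition}. In the linear deterministic model, the capacity region is exactly the normalized Minkowski sum of the $M$ single-subchannel TIN regions. In the Gaussian model, the same formula gives the GDoF region, and separate TIN with power control is within $2\log(1+K\sqrt{\kappa})$ of the capacity region, per user and per subchannel, for all channel gains and every $M$. Here $\kappa\le 1$ bounds the product of a user's strongest incoming and outgoing interference gains divided by its direct gain. The gap therefore \emph{vanishes} at high SNR in the interior of the TIN regime, which appears to be new even for one subchannel. The Gaussian results follow from an outer bound that holds for every parallel or ergodic fading network. Its proof extracts a single power allocation from the conditional entropies of an arbitrary code, and shows that this allocation serves all receivers at once. Finally, we show that the TIN condition cannot be relaxed by any positive amount without admitting inseparable networks.
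\end{abstract}
\newpage

\section{Introduction}
The capacity region of the Gaussian interference network is known to within one bit for two users \cite{ETW}. With three or more users, interference alignment makes the problem much harder. One way forward is to identify regimes in which a simple scheme is optimal. The simplest candidate uses point-to-point Gaussian codes, controls the transmit powers, and treats interference as noise (TIN).

Wideband and fading networks consist of many parallel subchannels, and so they raise a second question. Even if a simple scheme is optimal on each subchannel in isolation, a code that spans several subchannels may do better. This paper determines how much can be gained in this way in the TIN regime.

\subsection{TIN in $K$-User Interference Networks}
When interference is sufficiently weak, TIN achieves the exact sum capacity \cite{SKC,MK,AV}. A much larger regime was found by Geng, Naderializadeh, Avestimehr and Jafar \cite{GNAJ}. Suppose that, on the decibel scale, each user's direct link is at least as strong as the sum of the strongest interference that it causes and the strongest interference that it receives. Then TIN with power control achieves the entire generalized degrees of freedom (GDoF) region, and it achieves the capacity region to within $\log_2(3K)$ bits. We call this hypothesis the \emph{TIN condition}.

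The converse in \cite{GNAJ} selects a cycle of users and removes all interfering links that are not on the cycle. Each cycle gives one inequality, and these inequalities, together with the single-user bounds, describe the TIN region.

\subsection{Parallel Networks and the Separability Question}
A parallel network is \emph{separable} if it is optimal to code independently over its subchannels. Interference networks are not separable in general \cite{CJ,SSEP}. Interference heard on one subchannel can help a receiver to cancel interference on another, and ergodic interference alignment exploits exactly this effect \cite{NGJV}. Positive results for two users include the sum capacity of parallel channels with noisy interference \cite{SCKP}.

The closest work to ours is that of Sun and Jafar \cite{SJ}, who asked whether $K$-user networks are separable when every subchannel satisfies the TIN condition. The cycle argument does not answer this question, for two reasons. First, the relevant cycles differ from one subchannel to another. Second, a link cannot be removed from a single subchannel without justification, because it may carry useful side information. Sun and Jafar overcame these difficulties for the \emph{sum} rate under an additional \emph{invertibility} condition. Roughly, the interference observed at all receivers together must determine the signal levels that cause interference along an optimal partition into cycles. Under this condition they proved separability for the sum capacity of the deterministic model of \cite{ADT}, and for the sum-GDoF of the Gaussian model. They also showed that adding corresponding inequalities across subchannels does not in general describe the region achieved by separate TIN.

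Their work leaves two questions, which to the best of our knowledge have remained open.
\begin{enumerate}
\item Does separability hold when invertibility fails?
\item Does it hold for the entire capacity or GDoF region?
\end{enumerate}

\subsection{Overview of Results and Organization}
We answer both questions in the affirmative, for all $K$ and $M$, in both models. The model is given in Section \ref{sec:model} and the results are stated in Section \ref{sec:results}.

The first step is an outer bound for arbitrary parallel and ergodic fading networks (Theorem \ref{th:outer}), proved in Section \ref{sec:outer}. We do not select cycles. Instead, we add to each input a Gaussian noise that reaches the unintended receivers at or below their noise floors. The entropy of each perturbed symbol, given the past of the same transmitter, defines an \emph{equivalent power}. We show that no code does much better than TIN operated at its own equivalent powers. These powers do not depend on which receiver is being examined, and this is why the argument gives the whole region.

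Several ingredients are classical. Noisy copies of the interfering signals are the side information of \cite{ETW}. Converting a conditional entropy into a power by the entropy power inequality goes back to Bergmans \cite{Bergmans}. Conditioning on the past of all inputs, which preserves their independence, is the subadditivity step used by Anantharam, Jog and Nair \cite{AJN}.

Second, in Section \ref{sec:suff} we prove separability under the TIN condition. The result is exact in the deterministic model (Theorem \ref{th:det}). In the Gaussian model it holds to within a gap that is constant throughout the regime and vanishes in its interior (Theorem \ref{th:gauss}). A vanishing gap also holds under Rayleigh fading (Corollary \ref{cor:ray}).

Third, in Section \ref{sec:sharp} we show that the regime has no slack. A violation of the TIN condition by $\delta$ can produce a joint coding gain proportional to $\delta$ (Theorem \ref{th:sharp}).

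\subsection{Notation}
We write $[K]=\{1,\ldots,K\}$, $x^+=\max\{x,0\}$ and $\log^+x=(\log x)^+$. Inequalities between tuples and the operation $(\cdot)^+$ are coordinatewise. The Minkowski sum is $\mathcal A\oplus\mathcal B=\{\mathbf a+\mathbf b:\mathbf a\in\mathcal A,\mathbf b\in\mathcal B\}$. For a sequence $U$, its first $\ell-1$ entries are denoted by $U^{\ell-1}$. Logarithms are natural in the Gaussian model. In the deterministic model their base is the field size.

\section{System Model and Preliminaries}
\label{sec:model}
There are $K\ge2$ single-antenna transmitter--receiver pairs with independent, uniformly distributed messages. A block consists of $L$ scalar channel uses. Use $\ell$ has a \emph{state} $\sigma(\ell)$, which determines complex gains $H_{kj}(\ell)$. Receiver $k$ observes
\begin{equation}
\label{eq:channel}
Y_k(\ell)=H_{kk}(\ell)X_k(\ell)+V_k(\ell),\qquad
V_k(\ell)=\sum_{j\ne k}H_{kj}(\ell)X_j(\ell)+Z_k(\ell),
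\end{equation}
where the noises $Z_k(\ell)$ are independent $\mathcal{CN}(0,1)$ variables. The state sequence is independent of the messages and the noise, and it is known in advance to all nodes. Each transmitter satisfies
\begin{equation}
\label{eq:power}
\frac1L\sum_{\ell=1}^L\E|X_k(\ell)|^2\le1 ,
\end{equation}
so the SNR is absorbed into the gains. We consider two kinds of state sequence.
\begin{itemize}
\item In a \emph{parallel network}, $L=nM$ and each state $m\in[M]$ occurs $n$ times, in a fixed order. State $m$ is subchannel $m$, and its parameters carry the superscript $[m]$.
\item In an \emph{ergodic fading network}, the states are i.i.d. channel matrices.
\end{itemize}
We write $\E_\sigma$ for the average over a uniformly chosen subchannel in the first case, and over the fading law in the second. Let $g_{kj}=|H_{kj}|^2$. We assume that $\E_\sigma|\log g_{kk}|$ and $\E_\sigma\log(1+g_{kj})$ are finite. For a parallel network, this only says that the direct gains are nonzero.

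\subsection{Link Strengths and the TIN Condition}
In each state, define
\begin{equation}
\label{eq:kappa}
A_k=\max\Big\{1,\max_{i\ne k}g_{ik}\Big\},\qquad
B_k=\max\Big\{1,\max_{j\ne k}g_{kj}\Big\},\qquad
\kappa_k=\frac{A_kB_k}{g_{kk}} .
\end{equation}
Thus $A_k$ measures the interference caused by user $k$, and $B_k$ measures the interference that it receives.

For GDoF statements we consider parallel networks indexed by $P>1$, with fixed strengths $\alpha^{[m]}_{kj}\ge0$ such that
\[
g_{kk}^{[m]}=P^{\alpha_{kk}^{[m]}},\qquad \max\{1,g_{kj}^{[m]}\}=P^{\alpha_{kj}^{[m]}}\quad(j\ne k).
\]
The phases are arbitrary. Put $a_k^{[m]}=\max_{i\ne k}\alpha^{[m]}_{ik}$ and $b^{[m]}_k=\max_{j\ne k}\alpha^{[m]}_{kj}$.

\begin{definition}
Subchannel $m$ satisfies the TIN condition if $\kappa_k^{[m]}\le1$ for all $k$. In terms of strengths, this reads
\begin{equation}
\label{eq:TIN}
\alpha_{kk}^{[m]}\ge a_k^{[m]}+b_k^{[m]},\qquad k\in[K].
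\end{equation}
\end{definition}

\subsection{Rates, Capacity and GDoF}
Rates are measured per scalar channel use, and hence per subchannel. The capacity region $\mathcal C$ is the closure of the set of rate tuples achievable with vanishing average error probability. The GDoF region $\mathcal D$ is the set of limits of $\mathbf R(P)/\log P$ as $P\to\infty$, where $\mathbf R(P)\in\mathcal C(P)$.

\subsection{The Deterministic Model}
In the model of \cite{ADT}, the strengths $\alpha_{kj}^{[m]}$ are integers in $\{0,\ldots,\nu\}$. The inputs are vectors in $\mathbb F^\nu$ for a finite field $\mathbb F$, and each use of subchannel $m$ gives
\begin{equation}
\label{eq:ADT}
Y_k^{[m]}=\sum_{j=1}^K \mathbf J^{\,\nu-\alpha_{kj}^{[m]}}X_j^{[m]},
\end{equation}
where $\mathbf J$ is the $\nu\times\nu$ down-shift matrix. In words, the top $\alpha^{[m]}_{kj}$ levels of transmitter $j$ arrive on the bottom $\alpha^{[m]}_{kj}$ levels of receiver $k$. The TIN condition is again \eqref{eq:TIN}. The capacity region, in field symbols per subchannel use, is denoted by $\mathcal C_{\rm det}$.

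\subsection{Separate Coding and Separability}
In a parallel network, \emph{separate coding} splits each message, and each power budget, among the subchannels and runs an independent code on each subchannel. Let $\mathcal C_{\rm sep}$ and $\mathcal D_{\rm sep}$ be the resulting rate and GDoF regions. The network is separable in the GDoF sense if $\mathcal D=\mathcal D_{\rm sep}$.

A \emph{power allocation} is a tuple of functions $p_k(\sigma)\ge0$ with $\E_\sigma p_k\le1$. With Gaussian codebooks, TIN achieves
\begin{equation}
\label{eq:TINrate}
R_k^{\rm TIN}(\mathbf p)=\E_\sigma\log\Big(1+\frac{g_{kk}p_k}{1+\sum_{j\ne k}g_{kj}p_j}\Big).
\end{equation}
Let $\mathcal C_{\rm TIN}$ be the closure of the set of nonnegative tuples dominated by some $\mathbf R^{\rm TIN}(\mathbf p)$. Then $\mathcal C_{\rm TIN}\subseteq\mathcal C$, and for parallel networks $\mathcal C_{\rm TIN}\subseteq\mathcal C_{\rm sep}\subseteq\mathcal C$. We say that TIN is \emph{within} $\bm\Delta$ of capacity if $(\mathbf R-\bm\Delta)^+\in\mathcal C_{\rm TIN}$ for every $\mathbf R\in\mathcal C$.

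The following polytope is the single-subchannel TIN region of \cite{GNAJ}.
\begin{definition}
For a strength matrix $\bm\alpha$ and a tuple of power back-offs $\mathbf r\in\mathbb R_+^K$, let
\begin{equation}
\label{eq:f}
f_k(\bm\alpha,\mathbf r)=\alpha_{kk}-r_k-\max_{j\ne k}(\alpha_{kj}-r_j)^+ .
\end{equation}
Define $\mathcal P(\bm\alpha)=\{\mathbf d\in\mathbb R_+^K:\mathbf d\le\mathbf f(\bm\alpha,\mathbf r)\text{ for some }\mathbf r\in\mathbb R_+^K\}$.
\end{definition}

\section{Main Results and Insights}
\label{sec:results}
\subsection{Outer Bound}
The following bound does not assume the TIN condition. It is proved in Section \ref{sec:outer}.

\begin{theorem}
\label{th:outer}
Consider any parallel or ergodic fading network as in Section \ref{sec:model}. Fix $\epsilon>0$ and let
\begin{equation}
\label{eq:Delta}
\Delta_k(\epsilon)=2\log(1+K\epsilon)+\E_\sigma\log^+\frac{\kappa_k}{\epsilon^2}.
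\end{equation}
For every $\mathbf R\in\mathcal C$ and $\eta>0$, there are functions $q_k(\sigma)\ge\epsilon/A_k(\sigma)$ with $\E_\sigma q_k\le1+\epsilon$ such that, simultaneously for all $k$,
\begin{equation}
\label{eq:outer}
R_k\le\E_\sigma\log\frac{g_{kk}q_k}{1+\epsilon+\sum_{j\ne k}g_{kj}q_j}+\Delta_k(\epsilon)+\eta .
\end{equation}
Consequently, TIN is within $\bm\Delta(\epsilon)$ of capacity.
\end{theorem}

The first term in \eqref{eq:outer} is concave in the variables $\log q_j(\sigma)$, and the constraints on these variables are convex. For parallel networks, evaluating the bound is therefore a convex program of the kind used in high-SINR power control \cite{GP}.

\subsection{The TIN Condition and Separability}
The next two theorems are proved in Section \ref{sec:suff}.

\begin{theorem}
\label{th:gauss}
Consider a parallel Gaussian network.
\begin{enumerate}
\item[(a)] If $\kappa_k^{[m]}\le\kappa$ for all $k$ and $m$, then separate TIN is within
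\begin{equation}
\label{eq:gap}
2\log\big(1+K\sqrt\kappa\big)
\end{equation}
of capacity for each user. In particular, if every subchannel satisfies the TIN condition, the gap is at most $2\log(K+1)$.
\item[(b)] If every subchannel satisfies \eqref{eq:TIN}, then
\begin{equation}
\label{eq:GDoF}
\mathcal D=\mathcal D_{\rm sep}=\frac1M\bigoplus_{m=1}^M\mathcal P\big(\bm\alpha^{[m]}\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{th:det}
If every subchannel of a deterministic network satisfies \eqref{eq:TIN}, then
\begin{equation}
\label{eq:Cdet}
\mathcal C_{\rm det}=\frac1M\bigoplus_{m=1}^M\mathcal P\big(\bm\alpha^{[m]}\big),
\end{equation}
and this region is achieved by separate coding.
\end{theorem}

We now compare these statements with earlier results.
\begin{enumerate}
\item \textbf{No invertibility:} Take $K=3$ and $\mathbb F=\mathbb F_2$, and consider a subchannel with direct strengths $2$ and cross strengths $1$. If $S_j$ is the top bit of transmitter $j$, the three receivers see the interference $S_2+S_3$, $S_1+S_3$ and $S_1+S_2$. This map is singular. Theorem \ref{th:det} nevertheless applies to any combination of this subchannel with others that satisfy \eqref{eq:TIN}. Likewise, Theorem \ref{th:gauss} has no exceptional set of gains or phases.

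\item \textbf{Sum-rate bounds do not suffice:} As noted in \cite{SJ}, the separate TIN region need not be described by bounds on the sum rates of subsets of users. For an example, let $K=3$ and $M=2$, with all direct strengths equal to $2$. Let $\alpha_{21}^{[1]}=\alpha_{23}^{[1]}=\alpha_{31}^{[2]}=1$, and let the other cross strengths be zero. Within $[0,2]^3$, the first polytope is given by $d_1+d_2\le3$ and $d_2+d_3\le3$, and the second by $d_1+d_3\le3$. In the region \eqref{eq:GDoF}, the largest sum over one, two or three users is $2$, $7/2$ or $5$, respectively. The tuple $(7/4,7/4,3/2)$ obeys all these limits. It is not achievable, since \eqref{eq:GDoF} implies $d_1+2d_2+d_3\le13/2$.

\item \textbf{Vanishing gap:} Suppose that \eqref{eq:TIN} holds with a margin $\gamma>0$ for all users and subchannels. Then we may take $\kappa=P^{-\gamma}$, and the gap is at most $2KP^{-\gamma/2}$. So TIN determines the whole capacity region up to $o(1)$, without time sharing. For $M=1$, the gap $\log(3K)$ of \cite{GNAJ} is smaller than \eqref{eq:gap} on the boundary $\kappa=1$, but it does not vanish in the interior.

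\item \textbf{Fading:} Under Rayleigh fading, the TIN condition fails with positive probability at every SNR. Theorem \ref{th:outer} charges only for the average violation. This gives the following corollary, proved in Appendix \ref{app:ray}.
\end{enumerate}

\begin{corollary}
\label{cor:ray}
Let $H_{kj}=\sqrt{P^{\alpha_{kj}}}\,G_{kj}$, where $\alpha_{kj}\ge0$ and the $G_{kj}$ are i.i.d. $\mathcal{CN}(0,1)$ across links and time. Suppose that $\alpha_{kk}\ge a_k+b_k+\gamma$ for all $k$, where $\gamma>0$. Then TIN with state-dependent power control is within $4KP^{-\gamma/4}$ nats per user of the ergodic capacity region.
\end{corollary}

In this regime, therefore, no scheme that codes across fading states gains more than $o(1)$ over TIN. This includes ergodic interference alignment.

\subsection{Beyond the TIN Condition}
For arbitrary strengths, Theorem \ref{th:outer} with $\epsilon=1$ shows that the GDoF advantage of any code over separate TIN is, for user $k$, at most
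\begin{equation}
\label{eq:violation}
\frac1M\sum_{m=1}^M\big(a_k^{[m]}+b_k^{[m]}-\alpha_{kk}^{[m]}\big)^+ .
\end{equation}
The next result, proved in Section \ref{sec:sharp}, shows that a loss of this order can occur, even when separate coding may use arbitrary codes.

\begin{theorem}
\label{th:sharp}
For every $\delta\in(0,1]$, there is a Gaussian network with $K=3$, $M=2$ and largest strength $1$ such that
\[
\alpha_{kk}^{[m]}\ge a_k^{[m]}+b_k^{[m]}-\delta\qquad\text{for all }k,m,
\]
in which separate coding attains a sum-GDoF of at most $1$, while joint coding attains $1+\delta/2$.
\end{theorem}

For this network, the quantities \eqref{eq:violation} add up to $\delta$, so the general bound is tight to within a factor of two. The theorem concerns the regime as a whole. We do not claim that every network violating \eqref{eq:TIN} is inseparable.

\section{Proof of Outer Bound}
\label{sec:outer}
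We use two standard facts. The first is the entropy power inequality \cite{EGK}. For independent complex scalars $F_1,\ldots,F_s$ with densities and finite second moments,
\begin{equation}
\label{eq:EPI}
e^{h(F_1+\cdots+F_s)}\ge e^{h(F_1)}+\cdots+e^{h(F_s)} .
\end{equation}
The second bounds the effect of a perturbation that is small compared with a Gaussian noise already present.

\begin{lemma}
\label{lem:perturb}
Let $F,G,N$ be independent random vectors in $\mathbb C^L$ with finite second moments. Suppose that $N$ has independent entries $N(\ell)\sim\mathcal{CN}(0,v(\ell))$ with $v(\ell)>0$. Then
\[
0\le h(F+N+G)-h(F+N)\le\sum_{\ell=1}^L\log\Big(1+\frac{\Var G(\ell)}{v(\ell)}\Big).
\]
\end{lemma}
\begin{proof}
The difference equals $I(G;F+N+G)$, which is nonnegative. By data processing it is at most $I(G;N+G)$. The Gaussian maximum entropy bound, applied to each entry, completes the proof.
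\end{proof}

\subsection{Equivalent Powers}
We first fix the state sequence. In the following lemma, every quantity inside the sum is evaluated at use $\ell$.

\begin{lemma}
\label{lem:core}
Fix the gains in \eqref{eq:channel}, with nonzero direct gains, and fix $\epsilon>0$. Let $X_1,\ldots,X_K$ be independent random vectors in $\mathbb C^L$ with $s_j(\ell)=\E|X_j(\ell)|^2<\infty$. Put $\rho_k(\ell)=1+\sum_{j\ne k}s_j(\ell)$. There are numbers $u_j(\ell)$ with
\begin{equation}
\label{eq:urange}
\epsilon/A_j(\ell)\le u_j(\ell)\le s_j(\ell)+\epsilon
\end{equation}
such that, for every $k$,
\begin{equation}
\label{eq:core}
I(X_k;Y_k)\le\sum_{\ell=1}^L\left[\log\frac{g_{kk}u_k}{1+\epsilon+\sum_{j\ne k}g_{kj}u_j}+\log\Big(1+\frac{\kappa_k\rho_k}{\epsilon}\Big)+\log(1+K\epsilon)\right].
\end{equation}
\end{lemma}

\begin{proof}
Let $N_j(\ell)\sim\mathcal{CN}(0,\epsilon/A_j(\ell))$ and $Z'_k(\ell)\sim\mathcal{CN}(0,\epsilon)$ be independent of each other and of all inputs and noises. Put $U_j=X_j+N_j$, and define $u_j(\ell)$ by
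\begin{equation}
\label{eq:udef}
\log\big(\pi e\,u_j(\ell)\big)=h\big(U_j(\ell)\mid U_j^{\ell-1}\big).
\end{equation}
This entropy is at least $h(N_j(\ell))$, as we see by also conditioning on $X_j$. It is at most the entropy of a Gaussian of variance $s_j(\ell)+\epsilon/A_j(\ell)$. Since $A_j(\ell)\ge1$, we obtain \eqref{eq:urange}.

Since $X_k$ and $V_k$ are independent,
\begin{equation}
\label{eq:split}
I(X_k;Y_k)=h(Y_k)-h(V_k).
\end{equation}
We bound the two terms in three steps. Products such as $H_{kk}U_k$ are taken entry by entry.

\emph{Step 1: The output entropy.} Adding independent noise does not decrease entropy, so
\[
h(Y_k)\le h(Y_k+H_{kk}N_k)=h(H_{kk}U_k+V_k).
\]
Apply Lemma \ref{lem:perturb} with $F=H_{kk}X_k$, $N=H_{kk}N_k$ and $G=V_k$. At use $\ell$, the variance of $N$ is $\epsilon g_{kk}/A_k$. By independence of the inputs, the variance of $G$ is at most $1+\sum_{j\ne k}g_{kj}s_j\le B_k\rho_k$. The ratio of the second variance to the first is thus at most $\kappa_k\rho_k/\epsilon$. Moreover, the chain rule and \eqref{eq:udef} give $h(H_{kk}U_k)=\sum_\ell\log(\pi e\,g_{kk}u_k)$. Hence
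\begin{equation}
\label{eq:step1}
h(Y_k)\le\sum_{\ell=1}^L\Big[\log(\pi e\,g_{kk}u_k)+\log\Big(1+\frac{\kappa_k\rho_k}{\epsilon}\Big)\Big].
\end{equation}

\emph{Step 2: Perturbing the interference.} Let
\[
\tilde Z_k=Z_k+Z'_k,\qquad \tilde V_k=\sum_{j\ne k}H_{kj}U_j+\tilde Z_k .
\]
Then $\tilde V_k=V_k+G$, where $G=Z'_k+\sum_{j\ne k}H_{kj}N_j$. Since $g_{kj}\le A_j$ for $j\ne k$, each entry of $G$ has variance at most $K\epsilon$. Lemma \ref{lem:perturb}, with $F=\sum_{j\ne k}H_{kj}X_j$ and $N=Z_k$, gives
\begin{equation}
\label{eq:step2}
h(V_k)\ge h(\tilde V_k)-L\log(1+K\epsilon).
\end{equation}

\emph{Step 3: The interference entropy.} Let $T_\ell=(U_1^{\ell-1},\ldots,U_K^{\ell-1})$. The past $\tilde V_k^{\ell-1}$ is a function of $(T_\ell,\tilde Z_k^{\ell-1})$, and $\tilde Z_k^{\ell-1}$ is independent of $(T_\ell,\tilde V_k(\ell))$. Therefore
\begin{equation}
\label{eq:chain}
h(\tilde V_k)\ge\sum_{\ell=1}^L h\big(\tilde V_k(\ell)\mid T_\ell\big).
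\end{equation}
The vectors $U_1,\ldots,U_K,\tilde Z_k$ are independent. Thus, given $T_\ell=(t_1,\ldots,t_K)$, the scalars $U_1(\ell),\ldots,U_K(\ell),\tilde Z_k(\ell)$ are still independent, and the conditional law of $U_j(\ell)$ depends only on $t_j$. For almost every value of $T_\ell$, this law has a density and a finite second moment. Applying \eqref{eq:EPI}, and omitting any summand with $H_{kj}(\ell)=0$, we obtain
\[
h\big(\tilde V_k(\ell)\mid T_\ell=(t_1,\ldots,t_K)\big)\ge
\log\Big(\pi e(1+\epsilon)+\sum_{j\ne k}g_{kj}\,e^{h(U_j(\ell)\mid U_j^{\ell-1}=t_j)}\Big).
\]
The right-hand side is a log-sum-exp function of the conditional entropies, and so it is convex in them. Averaging over $T_\ell$, and using Jensen's inequality, \eqref{eq:udef} and \eqref{eq:chain}, we get
\begin{equation}
\label{eq:step3}
h(\tilde V_k)\ge\sum_{\ell=1}^L\log\Big(\pi e\Big(1+\epsilon+\sum_{j\ne k}g_{kj}u_j\Big)\Big).
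\end{equation}
Substituting \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} into \eqref{eq:split} proves \eqref{eq:core}.
\end{proof}

\subsection{From Equivalent Powers to a Power Allocation}
It suffices to prove \eqref{eq:outer} for achievable $\mathbf R$, since $\eta$ is arbitrary. Let $\bm\sigma$ denote the state sequence. By Fano's inequality, a sufficiently long and reliable code satisfies
\begin{equation}
\label{eq:fano}
R_k\le\frac1L I(X_k;Y_k\mid\bm\sigma)+\eta,\qquad k\in[K].
\end{equation}
Given $\bm\sigma$, the inputs are independent, and their second moments are almost surely finite. We may therefore apply Lemma \ref{lem:core} to almost every value of $\bm\sigma$.

Let $\tau$ be uniform on $[L]$ and independent of everything else. Regard $u_j$, $s_j$, $\rho_k$ and the gains as random variables, obtained by evaluating them at $(\bm\sigma,\tau)$. The state $\sigma=\sigma(\tau)$ has the law that defines $\E_\sigma$. By \eqref{eq:power}, we have $\E s_j\le1$, and so $\E\rho_k\le K$ and $\E u_j\le1+\epsilon$. All logarithms below are integrable, by \eqref{eq:urange} and the assumptions on the gains. Define
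\[
q_j(\sigma)=\exp\big(\E[\log u_j\mid\sigma]\big).
\]
Then $q_j\ge\epsilon/A_j$, and Jensen's inequality gives $\E_\sigma q_j\le\E u_j\le1+\epsilon$.

For a fixed state, the first logarithm in \eqref{eq:core} is concave in $(\log u_1,\ldots,\log u_K)$. Its expectation is therefore at most the first term of \eqref{eq:outer}. For the second logarithm, note that
\[
1+\frac{\kappa_k\rho_k}{\epsilon}\le\max\Big\{1,\frac{\kappa_k}{\epsilon^2}\Big\}\,(1+\epsilon\rho_k).
\]
By concavity and $\E\rho_k\le K$, its expectation is at most
\[
\E_\sigma\log^+(\kappa_k/\epsilon^2)+\log(1+K\epsilon).
\]
Adding the last term of \eqref{eq:core} and using \eqref{eq:fano}, we obtain \eqref{eq:outer}.

Finally, $p_k=q_k/(1+\epsilon)$ is a power allocation, and
\[
\frac{g_{kk}q_k}{1+\epsilon+\sum_{j\ne k}g_{kj}q_j}=\frac{g_{kk}p_k}{1+\sum_{j\ne k}g_{kj}p_j}.
\]
Hence $R_k\le R_k^{\rm TIN}(\mathbf p)+\Delta_k(\epsilon)+\eta$ for all $k$. Letting $\eta\to0$ shows that $(\mathbf R-\bm\Delta(\epsilon))^+\in\mathcal C_{\rm TIN}$. This proves Theorem \ref{th:outer}.\hfill$\square$

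\begin{remark}
If each subchannel has its own unit power constraint, the same proof gives $q_k^{[m]}\le1+\epsilon$, and hence $p_k^{[m]}\le1$, for every $m$. Theorems \ref{th:outer} and \ref{th:gauss} thus also hold under per-subchannel power constraints.
\end{remark}

\section{Sufficiency of the TIN Condition for Separability}
\label{sec:suff}
In both models, the converse produces one back-off tuple for each subchannel. The next lemma turns these tuples into a point of the Minkowski sum.

\begin{lemma}
\label{lem:mink}
Suppose that every subchannel satisfies \eqref{eq:TIN}, and let $0\le r_k^{[m]}\le a_k^{[m]}$ for all $k$ and $m$. If
\begin{equation}
\label{eq:dom}
\mathbf 0\le\mathbf d\le\frac1M\sum_{m=1}^M\mathbf f\big(\bm\alpha^{[m]},\mathbf r^{[m]}\big),
\end{equation}
then $\mathbf d\in\frac1M\bigoplus_m\mathcal P(\bm\alpha^{[m]})$.
\end{lemma}
\begin{proof}
We have $f_k(\bm\alpha^{[m]},\mathbf r^{[m]})\ge\alpha_{kk}^{[m]}-a_k^{[m]}-b_k^{[m]}\ge0$, so the $m$th summand belongs to $\mathcal P(\bm\alpha^{[m]})$. For each $k$, multiply the $k$th coordinate of all summands by a common factor in $[0,1]$, chosen so that their average becomes $d_k$. Each summand stays in its polytope.
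\end{proof}

\subsection{Proof of Theorem \ref{th:gauss}}
Part (a) is Theorem \ref{th:outer} with $\epsilon=\sqrt\kappa$, since the last term of \eqref{eq:Delta} is then zero.

For achievability in part (b), choose any back-offs $\mathbf r^{[m]}\ge\mathbf 0$ and set $p_k^{[m]}=P^{-r_k^{[m]}}$. The interference-plus-noise power at receiver $k$ on subchannel $m$ is at most
\[
K\,P^{\max_{j\ne k}(\alpha_{kj}^{[m]}-r_j^{[m]})^+}.
\]
The TIN rate on that subchannel is thus at least $f_k(\bm\alpha^{[m]},\mathbf r^{[m]})\log P-\log K$. Hence the Minkowski sum in \eqref{eq:GDoF} is contained in $\mathcal D_{\rm sep}$, which is contained in $\mathcal D$.

For the converse, let $\mathbf d=\lim_{P\to\infty}\mathbf R(P)/\log P$ with $\mathbf R(P)\in\mathcal C(P)$. Apply Theorem \ref{th:outer} with $\epsilon=\eta=1$. Under \eqref{eq:TIN} we have $\Delta_k(1)=2\log(K+1)$, and the resulting powers satisfy
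\[
P^{-a_k^{[m]}}\le q_k^{[m]}\le2M .
\]
Along a subsequence of values of $P$, each of the numbers $-\log q_k^{[m]}/\log P$ therefore converges to some $r_k^{[m]}\in[0,a_k^{[m]}]$. Along this subsequence,
\[
\frac1{\log P}\log\frac{g_{kk}^{[m]}q_k^{[m]}}{2+\sum_{j\ne k}g_{kj}^{[m]}q_j^{[m]}}\longrightarrow f_k\big(\bm\alpha^{[m]},\mathbf r^{[m]}\big).
\]
Dividing \eqref{eq:outer} by $\log P$ and passing to the limit gives \eqref{eq:dom}. Lemma \ref{lem:mink} completes the proof.\hfill$\square$

\subsection{Proof of Theorem \ref{th:det}}
\emph{Achievability.} It suffices to achieve $\mathcal P(\bm\alpha)$ on a single subchannel. Fix $\mathbf r\ge\mathbf 0$ and put $\iota_k=\max_{j\ne k}(\alpha_{kj}-r_j)^+$.

For $\theta\in[0,1)$, let each transmitter $j$ silence its top $\lfloor r_j+\theta\rfloor$ levels. Since the strengths are integers, the interference at receiver $k$ is confined to its bottom
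\[
\max_{j\ne k}\big(\alpha_{kj}-\lfloor r_j+\theta\rfloor\big)^+=\lceil\iota_k-\theta\rceil
\]
levels. Receiver $k$ therefore obtains at least $\alpha_{kk}-\lfloor r_k+\theta\rfloor-\lceil\iota_k-\theta\rceil$ interference-free symbols. For uniform $\theta$, the two rounded quantities have means $r_k$ and $\iota_k$. Time sharing among the finitely many configurations thus gives every user $k$ a rate of at least $f_k(\bm\alpha,\mathbf r)$.

\emph{Converse.} Consider a code that uses each subchannel $n$ times. Let $Y_k^{[m]}$ now denote the $n$ outputs of receiver $k$ on subchannel $m$, and let $V_k^{[m]}$ be their interference part. Let $S_j^{[m]}$ consist of the top $a_j^{[m]}$ levels of transmitter $j$ in these $n$ uses. The superscript $[<m]$ collects subchannels $1,\ldots,m-1$, and symbols without a superscript collect all subchannels. Define
\begin{equation}
\label{eq:rdet}
r_j^{[m]}=a_j^{[m]}-\frac1nH\big(S_j^{[m]}\mid S_j^{[<m]}\big)\in\big[0,a_j^{[m]}\big].
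\end{equation}

Interference reaches only the bottom $b_k^{[m]}$ levels of $Y_k^{[m]}$, and $b_k^{[m]}\le\alpha_{kk}^{[m]}-a_k^{[m]}$ by \eqref{eq:TIN}. Hence $Y_k^{[m]}$ is determined by $S_k^{[m]}$ together with its own bottom $\alpha_{kk}^{[m]}-a_k^{[m]}$ levels. It follows that
\begin{equation}
\label{eq:detY}
H(Y_k)\le H(S_k)+n\sum_{m}\big(\alpha_{kk}^{[m]}-a_k^{[m]}\big)=n\sum_{m}\big(\alpha_{kk}^{[m]}-r_k^{[m]}\big).
\end{equation}

Next, let $T_m=(S_1^{[<m]},\ldots,S_K^{[<m]})$. Since $V_k^{[m]}$ is a function of $(S_j^{[m]})_{j\ne k}$, the past $V_k^{[<m]}$ is a function of $T_m$. Thus
\[
H(V_k)\ge\sum_mH\big(V_k^{[m]}\mid T_m\big).
\]
Fix $j\ne k$, and let $S_{kj}^{[m]}$ consist of the top $\alpha_{kj}^{[m]}$ levels of $S_j^{[m]}$. Then
\begin{align}
H\big(V_k^{[m]}\mid T_m\big)
&\ge H\big(V_k^{[m]}\mid T_m,(S_i^{[m]})_{i\ne j}\big)\notag\\
&=H\big(S_{kj}^{[m]}\mid S_j^{[<m]}\big)\label{eq:indep}\\
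&\ge H\big(S_j^{[m]}\mid S_j^{[<m]}\big)-n\big(a_j^{[m]}-\alpha_{kj}^{[m]}\big)
=n\big(\alpha_{kj}^{[m]}-r_j^{[m]}\big).\notag
\end{align}
In \eqref{eq:indep} we subtracted the known interferers and used the independence of the transmitters. The bound holds for every $j\ne k$, and entropy is nonnegative, so
\begin{equation}
\label{eq:detV}
H(V_k)\ge n\sum_m\max_{j\ne k}\big(\alpha_{kj}^{[m]}-r_j^{[m]}\big)^+ .
\end{equation}

By Fano's inequality, \eqref{eq:detY} and \eqref{eq:detV},
\[
nMR_k\le I(X_k;Y_k)+o(n)=H(Y_k)-H(V_k)+o(n)\le n\sum_mf_k\big(\bm\alpha^{[m]},\mathbf r^{[m]}\big)+o(n)
\]
for all $k$. The back-offs \eqref{eq:rdet} lie in a compact box, so they converge along a subsequence of codes. In the limit, $\mathbf R$ satisfies \eqref{eq:dom}, and Lemma \ref{lem:mink} applies. The Minkowski sum is closed, which completes the proof.\hfill$\square$

\begin{remark}
The lower bound \eqref{eq:detV} concerns one receiver at a time. We never try to recover the interfering inputs from the interference seen at several receivers, which is the step that requires invertibility in \cite{SJ}.
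\end{remark}

\section{Inseparability Arbitrarily Close to the TIN Regime}
\label{sec:sharp}
We now prove Theorem \ref{th:sharp}. The cancellation mechanism is that of Cadambe and Jafar \cite{CJ}, with strengths chosen to lie close to the TIN regime. Subchannel $1$ is
\begin{align*}
Y_1&=\sqrt P\,(X_1+X_2)+Z_1,\\
Y_2&=\sqrt P\,X_2+Z_2,\\
Y_3&=\sqrt{P^\delta}\,(X_1+X_2+X_3)+Z_3 .
\end{align*}
Subchannel $2$ is obtained by interchanging users $1$ and $2$. On subchannel $1$, the triples $(\alpha_{kk},a_k,b_k)$ for $k=1,2,3$ are $(1,\delta,1)$, $(1,1,0)$ and $(\delta,0,\delta)$. Thus only one user violates \eqref{eq:TIN} on each subchannel, and the violation is $\delta$.

First consider any length-$n$ code on subchannel $1$ alone. By \eqref{eq:power}, each transmitter can spend power at most $2$ there. Put $F=X_1+X_2$, and let $Z$ be an independent standard complex Gaussian vector. Since $I(X_2;Y_2)=I(X_2;Y_1\mid X_1)$, Fano's inequality gives, up to $o(n)$ terms,
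\begin{align}
n(R_1+R_2)&\le I(X_1,X_2;Y_1)=h\big(\sqrt P\,F+Z\big)-n\log(\pi e),\label{eq:s1}\\
nR_3&\le n\log\big(\pi e(1+6P^\delta)\big)-h\big(\sqrt{P^\delta}\,F+Z\big).\label{eq:s2}
\end{align}
Rescaling, and then increasing the noise variance from $P^{\delta-1}$ to $1$, shows that
\begin{equation}
\label{eq:s3}
h\big(\sqrt P\,F+Z\big)\le n(1-\delta)\log P+h\big(\sqrt{P^\delta}\,F+Z\big).
\end{equation}
Combining \eqref{eq:s1}--\eqref{eq:s3} yields
\[
R_1+R_2+R_3\le(1-\delta)\log P+\log(1+6P^\delta)\le\log P+\log7 .
\]
The same bound holds on subchannel $2$. Separate coding therefore attains a sum-GDoF of at most $1$.

Now let each of users $1$ and $2$ send one unit-power Gaussian codeword, repeated on both subchannels. Let user $3$ transmit with unit power on subchannel $1$ only. Receiver $2$ decodes from subchannel $1$, and receiver $1$ decodes from subchannel $2$. Neither sees interference there, so each obtains rate $\log(1+P)$. Receiver $3$ subtracts its second output from its first. This cancels $X_1+X_2$ and leaves a channel of capacity $\log(1+P^\delta/2)$. After normalizing by $M=2$, the sum-GDoF is $1+\delta/2$.\hfill$\square$

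\section{Conclusion}
Parallel interference networks whose subchannels satisfy the TIN condition are separable over their entire region, for any number of users and subchannels and without an invertibility assumption. Separability is exact in the deterministic model and in the GDoF sense. For Gaussian networks at finite SNR, it holds to within a gap that does not depend on the number of subchannels and that vanishes in the interior of the regime. Outside the regime, the GDoF gain from joint coding is at most the average violation of the TIN condition, and a gain of this order can occur. Our finite-SNR results are approximations, and they do not determine when separate coding is exactly capacity achieving.

\appendix
\section{Proof of Corollary \ref{cor:ray}}
\label{app:ray}
The integrability assumptions of Section \ref{sec:model} hold for Rayleigh fading. From \eqref{eq:kappa} and the margin assumption,
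\[
\sqrt{\kappa_k}\le P^{-\gamma/2}\Big(1+\sum_{i\ne k}|G_{ik}|^2\Big)^{1/2}\Big(1+\sum_{j\ne k}|G_{kj}|^2\Big)^{1/2}\,|G_{kk}|^{-1}.
\]
The three random factors are independent. Each of the first two has mean at most $\sqrt K$, by Jensen's inequality. The third has mean $\Gamma(1/2)=\sqrt\pi$. Hence $\E_\sigma\sqrt{\kappa_k}\le\sqrt\pi\,KP^{-\gamma/2}$.

Using $\log(1+x)\le x$ and $\log^+x\le\sqrt x$ in \eqref{eq:Delta}, we obtain
\[
\Delta_k(\epsilon)\le2K\epsilon+\frac{\sqrt\pi\,KP^{-\gamma/2}}{\epsilon}.
\]
With $\epsilon=P^{-\gamma/4}$, the right-hand side is $(2+\sqrt\pi)KP^{-\gamma/4}\le4KP^{-\gamma/4}$. The corollary now follows from Theorem \ref{th:outer}.\hfill$\square$

\end{document}
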